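\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The distribution of complex transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how transmission eigenvalues are distributed across the strip that contains them. To a smooth refractive index satisfying a generic condition we attach a measure, defined by a variational principle on the branching billiard. This measure majorizes the distribution of the imaginary parts. After one fixed, arbitrarily small, continuous random perturbation of the density, which leaves the rays unchanged, the non-real eigenvalues almost surely obey a two-dimensional Weyl law governed by this measure.
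\end{abstract}

\maketitle

\section{Introduction and statement of results}

Transmission eigenvalues form the spectrum of a non-selfadjoint boundary value problem which underlies the sampling methods of inverse scattering; see \cite{CV} for a recent survey. Hitrik, Krupchyk, Ola and P\"aiv\"arinta \cite{HKOP} proved that for a smooth positive contrast the large eigenvalues $\lambda=k^2$ lie in a parabolic region, and they asked how the eigenvalues are distributed inside it.

Vodev \cite{V} has since reduced the region to a strip $|\Im k|\le C$. Weyl laws for the counting function of $|k|$ were obtained in \cite{R,PV}, and for continuous coefficients in \cite{NN}. These laws do not distinguish between different heights in the strip. The published work known to us on the distribution of $\Im k$, such as \cite{LC,PS}, relies on separation of variables.

In this paper we prove a Weyl law for the real and imaginary parts jointly, without any symmetry. As with many Weyl laws for non-selfadjoint operators \cite{BS,S}, it holds almost surely with respect to a small random perturbation.

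Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and exterior normal $\nu$. Let $n\in C^\infty(\overline\Omega)$ satisfy $n>1$ in $\overline\Omega$, and let $a=1-\sigma$, where $\sigma\ge0$ is small and continuous. For a medium with sound speed $n^{-1/2}$ and density $1/a$, the interior transmission problem is
\begin{equation}\label{itp}
\begin{gathered}
(\Delta+k^2)v=0,\qquad \nabla\cdot(a\nabla w)+k^2anw=0\quad\text{in }\Omega,\\
v=w,\qquad \p_\nu v=a\p_\nu w\quad\text{on }\Gamma.
\end{gathered}
\end{equation}
Precisely, $v$ belongs to the completion $\mathcal H$ of $C^\infty(\overline\Omega)$ in the norm $\|v\|+\|\Delta v\|+\|\sigma^{1/2}\nabla v\|$, and $u=w-v\in H^1_0(\Omega)$ satisfies
\begin{equation}\label{weak}
\int_\Omega a(\nabla u\cdot\nabla\varphi-k^2nu\varphi)=\int_\Omega\big(\sigma\nabla v\cdot\nabla\varphi+k^2(an-1)v\varphi\big),\quad\varphi\in H^1(\Omega).
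\end{equation}
When $\sigma=0$ this is the problem of \cite{HKOP}. We call $k_0$ a transmission eigenvalue if there is a non-trivial solution for $k=k_0$. Eigenvalues are counted with algebraic multiplicity. This is the dimension, for large $l$, of the space of polynomials $(v(k),u(k))$ of degree less than $l$ that solve the problem modulo $(k-k_0)^l$.

We next describe the rays. Put $n_1=1$, $n_2=n$, and for $\rho=(x,\xi)\in T^*\Gamma$ let
\[
p_j(\rho)=\big|n_j(x)-|\xi|^2\big|^{1/2},\qquad X_j=\{|\xi|^2<n_j(x)\},\qquad R=\Big(\frac{p_2-p_1}{p_2+p_1}\Big)^2.
\]
For almost every $\rho\in X_j$, the geodesic of $n_j\,dx^2$ with initial covector $\xi-p_j\nu$ returns to $\Gamma$ transversally, after a length $\ell_j(\rho)$. This defines the billiard map $\beta_j:X_j\to X_j$. It preserves the Liouville measure $d\rho$, and $\ell_j\in L^1(X_j)$.

Let $\mathcal G$ be the graph with vertex set $X_2$ in which each $\rho\in X_j$ is joined to $\beta_j\rho$ by an edge of type $j$. It encodes the branching billiard, introduced in this context in \cite{LV}. Our assumption is
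\begin{equation}\label{A}
\text{for almost every $\rho$, the component of $\rho$ in $\mathcal G$ is a tree.}
\end{equation}
We show in the appendix that \eqref{A} holds generically.

Orient the edges of type 2 from $\rho$ to $\beta_2\rho$, and those of type 1 from $\beta_1\rho$ to $\rho$. A \emph{state} at a vertex is a set $I$ of incident edges with as many incoming as outgoing members. At a vertex of $X_1$ there are six states. The empty and the full state have weight $\mathrm w(I)=1$, two edges of the same type have weight $R$, and two edges of different types have weight $1-R$. At a vertex of $X_2\setminus X_1$ there are two states, both of weight 1.

Consider measurable families $\pi=(\pi_\rho)$ of probability distributions on states such that the two ends of almost every edge give it the same probability. Let $f_j(\rho)$ be this probability for the edge joining $\rho$ and $\beta_j\rho$. With $H(f)=-f\log f-(1-f)\log(1-f)$, define
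\begin{equation}\label{P}
\begin{split}
\cP(y)=\sup_\pi\bigg\{&\int_{X_2}\sum_I\pi_\rho(I)\log\frac{\mathrm w(I)}{\pi_\rho(I)}\,d\rho-\sum_{j=1}^2\int_{X_j}H(f_j)\,d\rho\\
&+2y\int_{X_1}\ell_1f_1\,d\rho-2y\int_{X_2}\ell_2f_2\,d\rho\bigg\}.
\end{split}
\end{equation}
This function is finite and convex, so
\[
\mu=\tfrac12(2\pi)^{-d}\,\cP''
\]
is a positive measure on $(0,\infty)$. We shall see that it has bounded support and that
\begin{equation}\label{mean}
\int_0^\infty y\,d\mu(y)=(2\pi)^{-d}\int_{X_1}\log\frac{p_2+p_1}{p_2-p_1}\,d\rho>0.
\end{equation}

Finally we define the random density. Let $t(x)=\operatorname{dist}(x,\Gamma)$, and fix $0\le\psi\in C_0^\infty(|x|<1)$, $\psi\ne0$. Put $\sigma=\sum_{j\ge1}\sigma_j$, where
\begin{equation}\label{sigma}
\sigma_j(x)=\eps_j\sum_{l\ge1}e^{-l^2}\sum_\alpha\omega_{jl\alpha}\,\psi(2^{j+l}x-\alpha).
\end{equation}
The last sum is over those $\alpha\in\mathbb Z^d$ for which $2^{-j-l}\alpha$ lies in $\{x\in\Omega:2^{-j}\le t<2^{1-j}\}$. The $\omega_{jl\alpha}$ are independent and uniformly distributed in $[1,2]$.

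We call a positive sequence $(\eps_j)$ \emph{admissible} if it is non-increasing, tends to zero, and satisfies $\eps_{2j}\ge\eps_j/2$ and $\eps_1\le\eps_0$. Here $\eps_0$ is fixed so small that $a\ge1/2$ and $an-1\ge(n-1)/2$. Then $a$ is smooth in $\Omega$, continuous in $\overline\Omega$ and equal to 1 on $\Gamma$, and $\|a-1\|_\infty\le C\eps_1$.

Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{A}. There is a sequence $\eps_j^*\to0$ with the following property. If $(\eps_j)$ is admissible and $\eps_j\ge\eps_j^*$ for large $j$, then almost surely the transmission eigenvalues satisfy
\[
\lim_{r\to\infty}r^{1-d}\sum_k\chi(k-r)=\iint\chi(x+iy)\,dx\,d\mu(y)
\]
for every continuous $\chi$ with compact support in $\{\Im k>0\}$.
\end{thm}

Thus a rectangle $[r,r+b]+i[y_1,y_2]$ with $y_1>0$ contains
\[
\big(b\,\mu([y_1,y_2])+o(1)\big)\,r^{d-1}
\]
eigenvalues, provided that $y_1$ and $y_2$ are not atoms of $\mu$. The lower half-plane is covered by complex conjugation. For the unperturbed problem, the same measure gives a deterministic bound.

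\begin{thm}\label{second}
Assume \eqref{A} and let $\sigma=0$. Then for every $y_0>0$,
\[
\limsup_{r\to\infty}\,r^{-d}\sum_{1<\Re k\le r}(\Im k-y_0)_+\le\frac1d\int(y-y_0)_+\,d\mu(y).
\]
\end{thm}

\textbf{Remark.} Sequences as in Theorem \ref{main} exist with $\eps_1$ arbitrarily small: take $\eps_j=\min\big(\delta,\sup_i\eps_i^*\min(1,i/j)\big)$. The medium does not depend on $r$, and $\mu$ does not depend on the perturbation. The proof gives no explicit rate for $\eps_j^*$, and we do not know whether equality holds in Theorem \ref{second}.

The proof is organized as follows. In Section 2 the eigenvalues near $r$ are identified with the zeros of the determinant of a bounded matrix of size about $r^{d-1}$. In Section 3 we find the limiting distribution of its singular values, in terms of an operator on $\mathcal G$. The determinant of that operator is computed in Section 4. A few very small singular values could still change the determinant of the matrix, and Section 5 excludes this with high probability. Both theorems are proved in Section 6.

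The idea that slowly vanishing noise forces eigenvalues to follow the Brown measure of a limiting operator is due to \'Sniady \cite{Sn}. The iterative lifting of singular values of a complex symmetric operator by a multiplicative perturbation is due to Sj\"ostrand \cite{S}. We place the noise in the density because each layer $\sigma_j$ is then almost invisible at frequencies far from $2^j$. A single medium can therefore carry non-summable noise at all scales.

\section{Reduction to a finite dimensional problem}

We write $h=1/r$, $k=r+\zeta$ and $z=(hk)^2$, with $\zeta$ in a closed rectangle $\cD\subset\{\Im\zeta>0\}$. Thus $z=1+O(h)$ and $\Im z\ge h/C$. Define $J$ by $2^{-J-1}<h\le2^{-J}$, and put
\[
\eps=\eps_J+h^{1/4},\qquad s=t/h,\qquad\theta=(1+s)^{-1}.
\]
The case $\sigma=0$ is included, with $\eps_J=0$. Throughout, $\eps$ is small depending on $\cD$. Constants may depend on $\cD$, but not on $h$, $\omega$ or the admissible sequence. By admissibility,
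\begin{equation}\label{whit}
|\p^\alpha\sigma|\le C_\alpha t^{-|\alpha|}\ \text{ in }\Omega,\qquad|\p^\alpha\sigma|\le C_\alpha\eps\,t^{-|\alpha|}\ \text{ for }t\le h^{1/2},
\end{equation}
and the same holds for partial sums of $\sum\sigma_j$.

Let $L=(1-h^2\Delta_\Gamma)^{1/2}$ and give $H^m=H^m(\Gamma)$ the norm $\|f\|_m=\|L^mf\|_{L^2}$. The pairing $\langle\cdot,\cdot\rangle$ on $\Gamma$ is bilinear. In $\Omega$ we use
\[
\|u\|_h^2=h^{-1}\int_\Omega|u|^2,\qquad\nn u^2=\int_\Omega(1+h^{-1}\theta^8)(|u|^2+|h\nabla u|^2),
\]
and $\nn\cdot_*$ denotes the norm dual to $\nn\cdot$.

\subsection{An absorbing boundary value problem}
Consider the symmetric forms
\begin{gather*}
B_j(u,\varphi)=h^{-1}\int_\Omega(h\nabla u\cdot h\nabla\varphi-zn_ju\varphi)-i\langle L^{-2}u,\varphi\rangle,\\
Q_\sigma(u,\varphi)=h^{-1}\int_\Omega\sigma(h\nabla u\cdot h\nabla\varphi-znu\varphi),\qquad B=B_2-Q_\sigma.
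\end{gather*}
Let $\sigma^\flat=\sum_{j>J}\sigma_j$, which is supported in $s\le4$. Let $b=(a+\sigma^\flat)^{1/2}$, which equals 1 for $s\le1/2$, and $q=h^2\Delta b/b$. The Liouville transformation gives
\begin{equation}\label{liou}
B(u,\varphi)=B_2(bu,b\varphi)+h^{-1}\int_\Omega q\,(bu)(b\varphi)-Q_{\sigma^\flat}(u,\varphi).
\end{equation}
By \eqref{whit}, $|(h\p)^\alpha q|\le C_\alpha\eps\theta^{2+|\alpha|}$ for $t\le h^{1/2}$.

\begin{prop}\label{apriori}
We have $\nn u\le C\nn{B(u,\cdot)}_*$ for all $u\in H^1(\Omega)$. The same holds for $B_1$ and $B_2$.
\end{prop}

\begin{proof}
We treat $B$, the other cases being simpler. Let $F=B(u,\cdot)$. The imaginary and real parts of $B(u,\bar u)$ give
\[
\mathcal E:=\|u\|^2_{L^2(\Omega)}+\|h\nabla u\|^2_{L^2(\Omega)}+\|u\|_{-1}^2\le C\nn F_*\nn u.
\]
It therefore suffices to prove
\begin{equation}\label{layer}
\nn u^2\le C(\mathcal E+\nn F_*^2).
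\end{equation}

Let $A=h^2\Delta_\Gamma+n|_\Gamma$. For functions of $s\ge0$ with values in $L^2(\Gamma)$, put
\[
\|U\|_{\mathsf c}^2=\int(\|U'\|^2+\|LU\|^2)\,ds,\qquad B_{\mathsf c}(U,\Phi)=\int(\langle U',\Phi'\rangle-\langle AU,\Phi\rangle)\,ds.
\]
We claim that for $U$ of bounded support,
\begin{equation}\label{model}
\|\theta^4U\|_{\mathsf c}\le C\sup_{\|\Phi\|_{\mathsf c}=1}|B_{\mathsf c}(U,\theta^2\Phi)|+C\|U(0)\|_{-1}.
\end{equation}
Since $L^2$ and $C-A$ are comparable, we may replace $A$ by one of its eigenvalues $\lambda\le\max n$. If $\lambda\le-1$, it suffices to test against $(8+s)^{-8}\bar U$.

If $\lambda>-1$, let $V\in H^1(\R_+)$ solve $\int(V'\Phi'+V\Phi)=B_{\mathsf c}(U,\Phi)$. Testing against $(8+s)^{-4}\bar V$ bounds $\|\theta^2V\|_{H^1}$ by the supremum in \eqref{model}. The function $Y=U-V$ decays exponentially and satisfies
\[
Y''+\lambda Y=-(1+\lambda)V,\qquad Y'(0)=0.
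\]
This controls $Y$ on $[0,2]$, so we may cut it off near $0$. For $Y=s^2Z$ vanishing near $0$ we have the Carleman inequality
\[
\int s^{-4}|Y''+\lambda Y|^2\ge\int\big(8s^{-2}|Z'|^2+20s^{-4}|Z|^2\big).
\]
Indeed, the right side is the cross term between the symmetric and antisymmetric parts of $s^{-2}(\p_s^2+\lambda)s^2$. This proves \eqref{model}.

Now use boundary normal coordinates and take $U=\chi(h^{1/4}s)bu$, where $\chi\in C_0^\infty$ equals 1 near $0$. On the support of $U$, the coefficients of $B_2$ differ from those of $B_{\mathsf c}$ by $O(h(1+s))=O(\eps\theta^2)$. These errors and the last two terms of \eqref{liou} contribute $C\eps\|\theta^4U\|_{\mathsf c}$ to \eqref{model}, and are absorbed. The boundary term contributes $C\|u\|_{-1}$. Derivatives of the cutoff occur where $\theta^2\le Ch^{1/2}$, and contribute $C\mathcal E^{1/2}$. Since $h^{-1}\theta^8\le C$ where the cutoff differs from 1, we obtain \eqref{layer}.
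\end{proof}

By the Fredholm alternative, $B(GF,\cdot)=F$ defines a solution operator $G$, holomorphic in $\zeta$, with $\nn{GF}\le C\nn F_*$. Similarly we have $G_1$ and $G_2$.

\subsection{The matrix $M(\zeta)$}
Let $Ef$ solve $(1-h^2\Delta)Ef=0$, $h\p_\nu Ef=f$. Elliptic regularity for this coercive problem, with duality and exponential weights, gives the standard estimates $\|Ef\|_h\asymp\|f\|_{-3/2}$ and
\begin{equation}\label{E}
\begin{gathered}
\|Ef\|_{-1/2}+\|\theta^{-m}Ef\|_h+\|1_{s\ge1/4}\,\theta^{-m}h\nabla Ef\|_h\le C_m\|f\|_{-3/2},\\
h^{-1}\Big|\int_\Omega(Ef)\varphi\Big|\le C\|f\|_{-5/2}\nn\varphi.
\end{gathered}
\end{equation}
Let $\cX$ be the completion of $C^\infty(\Gamma)$ in the norm
\[
\|f\|_\cX^2=\|Ef\|_h^2+\|\sigma^{1/2}h\nabla Ef\|_h^2.
\]
Then $H^{-1/2}\subset\cX\subset H^{-3/2}$ uniformly, and changing $\omega$ changes the norm by a factor of at most $\sqrt2$.

The functional $Ff=\langle f,\cdot\rangle-B(Ef,\cdot)$ is given by
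\[
Ff(\varphi)=Q_\sigma(Ef,\varphi)+h^{-1}\int_\Omega(1+zn)(Ef)\varphi+i\langle L^{-2}Ef,\varphi\rangle.
\]
Since $\sigma\le C\eps/\theta$, it follows from \eqref{E} that
\begin{equation}\label{F}
\nn{Ff}_*\le C\|f\|_{-5/2}+C\eps^{1/2}\|f\|_\cX.
\end{equation}
The solution of $B(Pf,\cdot)=\langle f,\cdot\rangle$ is $Pf=Ef+GFf$. Hence $P$ extends to $\cX$, and
\begin{equation}\label{Pb}
\begin{split}
\|Pf\|_{-1/2}+\|Pf\|_{L^2(\Omega)}+\|\theta^4Pf\|_h&+\|\theta^4\sigma^{1/2}h\nabla Pf\|_h\\
&+\nn{Pf}_{\{s\ge1/4\}}\le C\|f\|_\cX.
\end{split}
\end{equation}
Put $\cN f=Pf|_\Gamma$. By symmetry and \eqref{Pb}, $\cN:H^{1/2}\to\cX'$ is uniformly bounded. The forms $B_j$ give operators $F_j,P_j,\cN_j$ with the same properties, with $\sigma=0$ and $H^{-3/2}$ in place of $\cX$.

Let $T=\cN-\cN_1$. Since $\langle\cN f,g\rangle=\langle Ef,g\rangle+Ff(Eg)+Ff(GFg)$, we have
\[
\begin{split}
\langle Tf,g\rangle={}&h^{-1}\int_\Omega\big(\sigma\,h\nabla Ef\cdot h\nabla Eg+z(an-1)Ef\,Eg\big)\\
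&+Ff(GFg)-F_1f(G_1F_1g).
\end{split}
\]
Thus $T:\cX\to\cX'$ is uniformly bounded. Let $\Pi=1_{[1,\Lambda]}(L)$ and $T^+=T+c_0\Pi$. By \eqref{F}, we may fix $c_0$ and $\Lambda$, with $\Lambda^2>1+\max n$, so large that
\begin{equation}\label{gard}
\Re\langle T^+f,\bar f\rangle\ge\|f\|_\cX^2/C.
\end{equation}
Define
\[
M(\zeta)=1-c_0\Pi(T^+)^{-1}\Pi\quad\text{on }\Ran\Pi,\qquad N=\dim\Ran\Pi\asymp h^{1-d}.
\]
This matrix is uniformly bounded, holomorphic in $\zeta$, and complex symmetric. When $\sigma=0$ we write $T_0$ and $M_0$.

\begin{prop}\label{zeros}
In the interior of $r+\cD$, the transmission eigenvalues are the zeros of $\det M(k-r)$, with the same multiplicities.
\end{prop}

\begin{proof}
For $v\in\mathcal H$ we have $v-E(h\p_\nu v)\in H^2(\Omega)$. Hence $v\mapsto f=h\p_\nu v-iL^{-2}v$ maps $\mathcal H$ to $\cX$, and the Helmholtz equation for $v$ is equivalent to $v=P_1f$. The function $u=Pf-P_1f$ is the unique $H^1$ solution of $B(u,\cdot)=(B_1-B)(v,\cdot)$. Therefore \eqref{weak} has a solution in $H_0^1(\Omega)$ exactly when $Tf=0$. Finally, $f\mapsto T^+f$ maps $\ker T$ bijectively onto $\ker M$. All these correspondences are holomorphic, so they remain valid modulo $(k-k_0)^l$.
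\end{proof}

\section{The semiclassical limit}

In this section $\zeta\in\cD$ is fixed. Let $X=\{1+|\xi|^2<\Lambda^2\}$, and add the points of $X\setminus X_2$ to $\mathcal G$ as isolated vertices. Let $\mathcal M$ be the von Neumann algebra of bounded measurable families of operators on the $\ell^2$ spaces of the components. Since the $\beta_j$ preserve $d\rho$, it has the finite trace
\[
\tau(K)=\int_X(K\delta_\rho,\delta_\rho)\,d\rho.
\]

\subsection{The smooth medium}
For $\rho\in X_j$ put $U_j\delta_\rho=e^{i\zeta\ell_j(\rho)}\delta_{\beta_j\rho}$. Define
\begin{align*}
D_j&=p_j^{-1/2}(1+U_j),&Y_j&=-ip_j^{1/2}(1-U_j)&&\text{on }X_j,\\
D_j&=1,&Y_j&=p_j&&\text{on }X\setminus X_j,
\end{align*}
and $Z_j=Y_j-i\kappa D_j$, where $\kappa=(1+|\xi|^2)^{-1}$. On $X_j$ we have
\begin{equation}\label{Z}
Z_j=-ip_j^{-1/2}(p_j+\kappa)\Big(1-\frac{p_j-\kappa}{p_j+\kappa}U_j\Big).
\end{equation}

A \emph{packet} at $\rho=(x_0,\xi_0)$ is a normalized function on $\Gamma$ which, in local coordinates and up to a cutoff and a constant phase, has the form
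\[
h^{-(d-1)/4}e^{i(x-x_0)\cdot\xi_0/h}\,\mathsf g\big((x-x_0)/\sqrt h\big),
\]
with $\mathsf g$ a complex Gaussian.

We recall the outcome of the Gaussian beam construction \cite{Ra}. Let $e$ be a packet at $\rho\in X_j$, and suppose that the ray from $\rho$ reaches $\rho'=\beta_j\rho$ transversally. Then there is a beam $u$ along this ray with $(h^2\Delta+zn_j)u=O(h^\infty)$ and, in every $H^m$,
\begin{align*}
u|_\Gamma&=p_j(\rho)^{-1/2}e+e^{i\zeta\ell_j(\rho)}p_j(\rho')^{-1/2}e'+o(1),\\
h\p_\nu u&=-ip_j(\rho)^{1/2}e+ie^{i\zeta\ell_j(\rho)}p_j(\rho')^{1/2}e'+o(1).
\end{align*}
Here $e'$ is a packet at $\rho'$, independent of $\zeta$, and its normalization follows from conservation of flux. One may equally prescribe $e'$. For $\rho\notin\overline{X_j}$ we use instead $u=e^{-p_j(\rho)s}e$, cut off away from $\Gamma$. It satisfies $\|\theta^{-4}(h^2\Delta+zn_j)u\|_h=o(1)$.

By \eqref{A}, a packet at a typical $\rho$ can be transported unambiguously to a packet $e_{\rho'}$ at each vertex $\rho'$ of its component. For finitely supported $x$ put $\cJ x=\sum x(\rho')e_{\rho'}$. Then $\|\cJ x\|\to\|x\|_{\ell^2}$ and $(1-\Pi)\cJ x=O(h^\infty)$. Applying Green's formula to a sum of beams and to $P_jg$, and using \eqref{Pb}, we get
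\begin{equation}\label{beam}
\cN_j\cJ Z_jx=\cJ D_jx+o(1)\quad\text{in }H^{3/2}.
\end{equation}

Let us solve $Z_jx=\delta_\rho$ for $\rho\in X_j$. Put $\rho_l=\beta_j^l\rho$ and
\[
\Theta_j(\rho)=\sup_{l\ge0}\frac1{l+1}\sum_{i=0}^l\frac1{p_j(\rho_i)},
\]
and let $\Theta_j=1/p_j$ outside $X_j$. Since $1/p_j\in L^1(X)$, the maximal ergodic theorem gives
\begin{equation}\label{max}
\operatorname{vol}\{\Theta_j>\lambda\}\le C/\lambda.
\end{equation}
We have $1/p_j(\rho_l)\le(l+1)\Theta_j$ and, by the Cauchy--Schwarz inequality, $\sum_{i\le l}p_j(\rho_i)\ge(l+1)/\Theta_j$. Also $|p_j-\kappa|/(p_j+\kappa)\le1-p_j/C$. The Neumann series for \eqref{Z} therefore gives a solution $x=\sum_{l\ge0}x_l\delta_{\rho_l}$ with
\begin{equation}\label{series}
|x_l|\le Ce^{-l/(C\Theta_j)},\qquad\sum_l|x_l|\big(p_j(\rho_l)^{-m}+p_j(\rho_{l+1})^{-m}\big)\le C_m\Theta_j^{2m+1}.
\end{equation}
In particular, the truncations $x^{(l)}$ satisfy $Z_jx^{(l)}\to\delta_\rho$ and $D_jx^{(l)}\to D_jx$ in $\ell^2$.

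We say that a uniformly bounded family $K_h$ has the \emph{limit} $K\in\mathcal M$ if, for almost every $\rho$ and every initial packet,
\[
\limsup_{h\to0}\|K_h\cJ x-\cJ x'\|\le C\|Kx-x'\|_{\ell^2}
\]
for all finitely supported $x,x'$. Limits respect sums and products. Since $\cN_j$ is uniformly bounded, \eqref{beam} shows that $\cN_j^\infty=D_jZ_j^{-1}$ is bounded and is the limit of $\cN_j$, even with the $H^{3/2}$ norm on the left.

For the adjoint one replaces $(\zeta,\kappa)$ by $(\bar\zeta,-\kappa)$ and sums the series along the backward orbit. Thus $\cN_j^*$ also has a limit. It must be $(\cN_j^\infty)^*$, because $\cJ$ is asymptotically isometric.

Let $T_\infty=\cN_2^\infty-\cN_1^\infty$. By \eqref{gard}, $\Re(T_\infty+c_0)\ge1/C$. Hence $(T_0^+)^{-1}$ has the limit $(T_\infty+c_0)^{-1}$, with the $H^{-3/2}$ norm on the left. It follows that
\begin{equation}\label{high}
\|(1-\Pi)(T_0^+)^{-1}\Pi e_\rho\|_{-3/2}\to0,
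\end{equation}
and that $M_0$ and $M_0^*$ have the limits $M_\infty=T_\infty(T_\infty+c_0)^{-1}$ and $M_\infty^*$.

\begin{prop}\label{sv}
For every continuous function $\varphi$,
\[
(2\pi h)^{d-1}\tr\varphi(|M_0|)\to\tau\big(\varphi(|M_\infty|)\big).
\]
\end{prop}

\begin{proof}
It suffices to treat $K=\varphi(|M_0|)\Pi$ with $\varphi$ an even polynomial. Take a partition $\sum\chi_i^2=1$ subordinate to charts. The coherent state resolution of the identity gives
\[
(2\pi h)^{d-1}\tr K=\sum_i\int(K\chi_ie_\rho,\chi_ie_\rho)\,d\rho.
\]
The integrands are bounded by $C\|\Pi\chi_ie_\rho\|^2$, which decays rapidly in $\rho$, uniformly in $h$. They converge almost everywhere to $1_X\chi_i^2\,(\varphi(|M_\infty|)\delta_\rho,\delta_\rho)$.
\end{proof}

\subsection{The effect of the density}
The next estimate must be polynomial in the size of the perturbation.

\begin{prop}\label{hs}
There is an absolute constant $0<\gamma<1$ such that for all small $\eps'>0$,
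\[
\limsup_{h\to0}\ \sup\ h^{d-1}\|M-M_0\|_{\rm HS}^2\le C(\eps')^\gamma.
\]
The supremum is over all $\omega$ and all admissible sequences with $\eps\le\eps'$.
\end{prop}

\begin{proof}
Let $u$ be one beam for $n_2$, along an edge with ends $\rho,\rho'$. Put $f=h\p_\nu u-iL^{-2}u$ and $p=\min(1,p_2(\rho),p_2(\rho'))$. We first show that, uniformly in $\sigma$,
\begin{equation}\label{one}
\|(\cN-\cN_2)f\|_{\cX'}\le C\eps^{1/2}p^{-10}+o(1).
\end{equation}
Let $g$ be smooth with $\|g\|_\cX=1$, and put $V=bPg$. Applying \eqref{liou} to $u/b$ and $Pg$, we find
\[
\langle(\cN_2-\cN)f,g\rangle=h^{-1}\int_\Omega quV-Q_{\sigma^\flat}(u/b,Pg)+o(1).
\]
On the surfaces $t=\text{const}\le h^{1/2}$, the $L^2$ norms of $u$ and $h\nabla u$ are at most $Cp^{-1/2}+o(1)$. On the other parallel surfaces near $\Gamma$ they are bounded by a constant depending on the beam. By \eqref{Pb}, the term $Q_{\sigma^\flat}$ and the part $s\le5$ of the integral are $O(\eps^{1/2}p^{-1/2})+o(1)$. The part $t\ge h^{2/3}$ is at most
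\[
Ch^{-1}\|qu\|_{L^2(t\ge h^{2/3})}\le C\eps p^{-1/2}+o(1).
\]

It remains to consider $5\le s\le h^{-1/3}$. For $s\ge4$ we have $(h^2\Delta+zn)V=qV$, that is,
\[
V''+AV=qV+\mathsf e,\qquad\|\mathsf e(s)\|_{-2}\le Chs\,(\|V(s)\|+\|V'(s)\|).
\]
By \eqref{Pb} and the Cauchy--Schwarz inequality, on this range
\[
\int\|\mathsf e\|_{-2}\,ds\le C,\qquad\int\theta^5\|V\|\,ds\le C,\qquad\int_4^s\theta^2\|V\|\le Cs^{5/2}.
\]
Moreover, the Cauchy data of $V$ are bounded at some point of $[4,5]$. Let $\Pi_i=1_{[2^{-i-1}p^2,\infty)}(A)$ for $0\le i\le3$. Duhamel's formula gives
\begin{equation}\label{duh}
\|\Pi_iV(s)\|\le Cp^{-1}\Big(1+\int_4^s\|\Pi_iqV\|\Big).
\end{equation}
The ranges of $\Pi_i$ and $1-\Pi_{i+1}$ are separated by a gap of size $p^2/C$ in the spectrum of $A$. Hence
\[
\|\Pi_iq(1-\Pi_{i+1})\|\le Cp^{-6}\|\Pi_i[A,[A,[A,q]]]\|\le C\eps p^{-6}\theta^5,
\]
so that $\|\Pi_iqV\|\le C\eps(\theta^2\|\Pi_{i+1}V\|+p^{-6}\theta^5\|V\|)$. From \eqref{duh} we obtain successively
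\[
\|\Pi_3V\|\le Cp^{-1}s^{5/2},\qquad\|\Pi_2V\|\le Cp^{-7}s^{3/2},\qquad\|\Pi_1V\|\le Cp^{-8}s^{1/2}.
\]
Thus $\int\|\Pi_0qV\|\,ds\le C\eps p^{-8}$. On this range of $s$, the function $u(s)$, multiplied by the Jacobian, is microlocalized at $\rho$ and $\rho'$. So $1-\Pi_0$ annihilates it modulo $O(h^\infty)$, and \eqref{one} follows.

For $u=e^{-p_2(\rho)s}e_\rho$, the estimate \eqref{one} follows directly from \eqref{Pb}. Summing by means of \eqref{series}, we get for almost every $\rho\in X$
\[
\limsup_{h\to0}\ \sup\ \|(\cN-\cN_2)e_\rho\|_{\cX'}\le C\min\big(1,(\eps')^{1/2}\Theta_2(\rho)^{21}\big).
\]
We integrate the square of this as in Proposition \ref{sv}, using \eqref{max} and Fatou's lemma. This gives the asserted bound for the Hilbert--Schmidt norm of $(\cN-\cN_2)\Pi:L^2\to\cX'$.

Finally, with $K=\Pi(T_0^+)^{-1}\Pi$,
\[
M-M_0=c_0\Pi(T^+)^{-1}\big((\cN-\cN_2)K-T_0^+(1-\Pi)(T_0^+)^{-1}\Pi\big).
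\]
By \eqref{high}, the last term contributes $o(N)$ to the squared Hilbert--Schmidt norm.
\end{proof}

\section{The limiting determinant}

Let $\cL(K)=\tau(\log|K|)$ be the logarithm of the Fuglede--Kadison determinant. The affiliated operators with $\tau(\log^+|K|)<\infty$ form an algebra on which $\cL(KK')=\cL(K)+\cL(K')$. For triangular matrices, $\cL$ is the sum of its values on the diagonal entries. See \cite[Section 2]{HS}.

We also use the following fact:
\begin{equation}\label{contr}
\|K\|\le1\ \text{ and }\ \tau(K^l)=0\text{ for all }l\ge1\quad\Longrightarrow\quad\cL(1-K)=0.
\end{equation}
Indeed, $\cL(1-\lambda K)=0$ for $0<\lambda<1$. Let $\lambda\to1$, using upper semicontinuity in one direction and $\lambda|1-K|^2\le|1-\lambda K|^2$ in the other.

\begin{prop}\label{fk}
The function $\Psi(\zeta)=\cL(M_\infty(\zeta))$ is finite, and $\Psi(\zeta)-\frac12\cP(\Im\zeta)$ is harmonic in the interior of $\cD$.
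\end{prop}

\subsection{Reduction to the edges}
The function $\cL(T_\infty+c_0)$ is harmonic, since this operator is invertible and holomorphic in $\zeta$. The functions $\log p_j$ are integrable. By \eqref{A}, \eqref{Z} and \eqref{contr}, $\cL(Z_j)$ is therefore finite and independent of $\zeta$. We have
\[
\begin{pmatrix}\cN_1^\infty&-\cN_2^\infty\\1&-1\end{pmatrix}\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix}=\begin{pmatrix}1&0\\-i\kappa&1\end{pmatrix}\mathcal V,\qquad\mathcal V=\begin{pmatrix}D_1&-D_2\\Y_1&-Y_2\end{pmatrix}.
\]
Hence $\Psi-\cL(\mathcal V)$ is harmonic.

At a vertex, let $b_j$ and $c_j$ be the amplitudes of the departing and the arriving ray of type $j$. On $X_1$ the two rows of $\mathcal V$ express the equality of $p_j^{-1/2}(b_j+c_j)$, and of $p_j^{1/2}(b_j-c_j)$, for $j=1,2$. They are equivalent to
\[
\begin{pmatrix}b_2\\c_1\end{pmatrix}=S_\rho\begin{pmatrix}c_2\\b_1\end{pmatrix},\qquad S_\rho=\begin{pmatrix}\sqrt R&\sqrt{1-R}\\\sqrt{1-R}&-\sqrt R\end{pmatrix}.
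\]
On $X_2\setminus X_1$, eliminating the first unknown gives $b_2=S_\rho c_2$ with $|S_\rho|=1$. On $X\setminus X_2$ the operator $\mathcal V$ is a matrix function with determinant $p_1-p_2$. All these pointwise operations are independent of $\zeta$ and change $\cL$ by finite constants.

We now take as unknown $x_e$ the amplitude at the tail of each oriented edge $e$. This changes $\cL$ by a linear function of $\Im\zeta$. The amplitude at the head is $z_ex_e$, where $z_e=e^{i\zeta\ell_2}$ for type 2 and $z_e=e^{-i\zeta\ell_1}$ for type 1. We arrive at the bounded operator
\[
(Wx)(\rho)=(x_e)_{e\text{ outgoing}}-S_\rho\,(z_ex_e)_{e\text{ incoming}}\in\C^{d_\rho},
\]
where $d_\rho=2$ on $X_1$ and $d_\rho=1$ on $X_2\setminus X_1$. Proposition \ref{fk} follows from the next lemma.

\subsection{The variational principle}
The method is that of the Bethe approximation. For permanents and matchings, the concavity used below and the regularization by unmatched vertices appear in \cite{Vo,Le}.

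\begin{lem}\label{bethe}
If $\Im\zeta\ge0$, then $2\cL(W)=\cP(\Im\zeta)$.
\end{lem}

\begin{proof}
Write $(Wx)(\rho)=\sum_ev_{\rho e}x_e$, with $v_{\rho e}\in\C^{d_\rho}$. The set of edges $\mathsf E=X_1\sqcup X_2$ has measure $|\mathsf E|=\int_{X_2}d_\rho$. For $\eta>0$ let
\[
\Phi_\rho(u)=\log\det\Big(\eta+\sum_ee^{u_e}v_{\rho e}v_{\rho e}^*\Big)=\log\sum_{\mathcal S}\eta^{d_\rho-|\mathcal S|}\operatorname{Gr}(\mathcal S)\prod_{e\in\mathcal S}e^{u_e}.
\]
Here $\mathcal S$ runs over sets of incident edges, and $\operatorname{Gr}(\mathcal S)$ is the Gram determinant of $(v_{\rho e})_{e\in\mathcal S}$. By the Gibbs principle,
\[
\Phi_\rho^*(f):=\inf_u(\Phi_\rho(u)-f\cdot u)=\max_\pi\sum_{\mathcal S}\pi(\mathcal S)\log\frac{\eta^{d_\rho-|\mathcal S|}\operatorname{Gr}(\mathcal S)}{\pi(\mathcal S)},
\]
where the maximum is over distributions with $\pi(e\in\mathcal S)=f_e$.

We claim that
\[
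\mathsf b_\rho(f)=\Phi_\rho^*(f)+\sum_e(1-f_e)\log(1-f_e)
\]
is concave on the polytope where it is finite. Let $K$ be the Gram matrix of the vectors $e^{u_e/2}v_{\rho e}$ with respect to the inverse of the matrix in $\Phi_\rho(u)$. Then $0\le K\le1$ and $f_e:=\p_{u_e}\Phi_\rho=K_{ee}$. For a real diagonal matrix $\lambda$, the second derivative of $\Phi_\rho$ in the direction $\lambda$ is
\[
\tr\big(K\lambda(1-K)\lambda\big)\le\sum_e\lambda_e^2(1-f_e).
\]
Hence the Hessian of $\Phi_\rho^*$ is at most $-\operatorname{diag}(1/(1-f_e))$, which proves the claim.

Consider measurable families $f=(f_{\rho e})$ in these polytopes such that $f_e^0=1-f_{\rho e}-f_{\rho'e}\ge0$ for every edge $e$ with ends $\rho,\rho'$. They form a weakly compact convex subset of $L^2$. On it the functional
\[
\mathcal B_\eta(f)=\int_{X_2}\mathsf b_\rho(f)\,d\rho+\int_{\mathsf E}f^0_e\log\frac\eta{f_e^0}
\]
is concave and, by Fatou's lemma, weakly upper semicontinuous. Since $\int(d_\rho-\sum_ef_{\rho e})=\int f^0$, we have
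\begin{equation}\label{scal}
\mathcal B_\eta(f)=\mathcal B_1(f)+2\log\eta\int_{\mathsf E}f^0.
\end{equation}

To find the maximizer, place a node on each edge of $\mathcal G$, and consider the operator $\left(\begin{smallmatrix}\eta&-W^*\\W&\eta\end{smallmatrix}\right)$ on the resulting trees. Delete the link between $\rho$ and $e$, and invert. Let $x_{\rho e}$ be the diagonal entry of the inverse at $e$. Let $g_{\rho e}$ be the value on $v_{\rho e}$ of the quadratic form of its diagonal block at $\rho$. These numbers are positive and bounded. Since there are no cycles, Schur's formula gives
\begin{gather*}
x_{\rho e}=\frac1{\eta+g_{\rho'e}},\qquad g_{\rho e}=v_{\rho e}^*\Big(\eta+\sum_{e'\ne e}x_{\rho e'}v_{\rho e'}v_{\rho e'}^*\Big)^{-1}v_{\rho e},\\
\eta\big((\eta^2+W^*W)^{-1}\big)_{ee}=1/\Sigma_e,\qquad\Sigma_e=\eta+g_{\rho e}+g_{\rho'e}.
\end{gather*}
Put $f_{\rho e}=g_{\rho e}/\Sigma_e$, so that $f_e^0=\eta/\Sigma_e$. Then $f_\rho=\nabla\Phi_\rho(\log x_\rho)$, and consequently
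\[
\p_{f_e}\mathsf b_\rho=-\log x_{\rho e}-\log(1-f_{\rho e})-1=\log\Sigma_e-1.
\]
The derivative of $f^0\log(\eta/f^0)$ at $f_e^0$ has the same value. Thus the first variation of $\mathcal B_\eta$ vanishes at $f$, and by concavity $f$ is a maximizer.

By \eqref{scal}, $\max\mathcal B_\eta$ is a convex function of $\log\eta$ with subgradient
\[
2\int_{\mathsf E} f^0=2\tau\big(\eta^2(\eta^2+W^*W)^{-1}\big).
\]
It therefore differs from $\tau\log(\eta^2+W^*W)$ by a constant. By \eqref{scal} and compactness, $\max\mathcal B_\eta-2|\mathsf E|\log\eta\to\mathcal B_1(0)=0$ as $\eta\to\infty$, so the constant is zero. Letting $\eta\to0$ and using compactness again, we get
\[
2\cL(W)=\max\{\mathcal B_1(f):f^0=0\}.
\]

When $f^0=0$, only sets with $|\mathcal S|=d_\rho$ occur. Let $I$ consist of the incoming edges in $\mathcal S$ and the outgoing edges not in $\mathcal S$. This is a bijection onto the states, and
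\[
\operatorname{Gr}(\mathcal S)=\mathrm w(I)\prod_{e\in I,\ e\text{ incoming}}|z_e|^2.
\]
The condition $f_e^0=0$ says that both ends give the event $e\in I$ the same probability $f_j$. The two terms $(1-f)\log(1-f)$ belonging to $e$ then add up to $-H(f_j)$. The maximum is therefore \eqref{P}.
\end{proof}

For real $\zeta$, Lemma \ref{bethe} and \eqref{contr} give $\cP(0)=0$. As $y\to\infty$, the same compactness argument shows that $\cP(y)-2y\int\ell_1$ decreases to the value at $f_1=1$, $f_2=0$. That value is $\int_{X_1}\log R$. Integration by parts now gives \eqref{mean}.

\section{The small singular values}

Let $s_1\le\dots\le s_N$ be the singular values of $M(\zeta)$. In this section $\zeta$ and $h$ are fixed, and we assume that $\eps\le2\eps_J$.

\begin{prop}\label{small}
There is $\delta_0>0$ with the following property. If $m_0\le\delta_0N$ and $s_{m_0+1}\ge\eps$ for all $\omega$, then with probability at least $1-CN^{-2}$,
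\[
\sum_{m\le m_0}\log s_m\ge m_0\log\eps-C(m_0N)^{1/2}.
\]
\end{prop}

It is essential that no factor $\log N$ appears in this bound.

\subsection{The first variation}
For $x\in\Ran\Pi$ put $u_x=P(T^+)^{-1}x$. Suppose that $\sigma$ is changed by a function $\sigma'$ supported in $1/2\le s\le3$. By Proposition \ref{apriori}, \eqref{Pb} and the resolvent identity, $\langle Mx,x'\rangle$ then changes by
\begin{equation}\label{var}
c_0Q_{\sigma'}(u_x,u_{x'})+O(\|\sigma'\|_\infty^2)\|x\|\|x'\|.
\end{equation}
The first term is $O(\|\sigma'\|_\infty)\|x\|\|x'\|$.

We claim that
\begin{equation}\label{obs}
\|x\|\le C\|1_{1\le s\le2}\,u_x\|_h.
\end{equation}
Let $f=(T^+)^{-1}x$. By \eqref{gard}, the quantities $\|x\|$, $\|f\|_\cX$ and $\|\Pi f\|$ are comparable. Let $c(s,\rho)$ solve
\[
c''+(n-|\xi|^2)c=0,\qquad c'(0)=-i\kappa c(0),
\]
where $c(0)\in C_0^\infty(T^*\Gamma)$ equals 1 near $\overline X$. Put $\varphi=\chi(s)\operatorname{Op}_h(c(s))\overline{\Pi f}$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Modulo $O(h)\|\Pi f\|$, the function $\varphi$ satisfies $h\p_\nu\varphi=iL^{-2}\varphi$, and $(h^2\Delta+zn)\varphi$ is supported in $1\le s\le2$. Green's formula applied to $\langle f,\varphi\rangle=B(u_x,\varphi)$, together with \eqref{Pb}, gives
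\[
\|\Pi f\|\le C\|1_{1\le s\le2}\,u_x\|_h+C\eps^{1/2}\|f\|_\cX.
\]
This proves \eqref{obs}.

For an integer $l_0\ge3$, let $\psi_\alpha$ denote the bumps $\psi(2^{j+l}x-\alpha)$ in \eqref{sigma} with $j+l=J+l_0$ and with center in $3/4\le s\le9/4$. For fixed $l_0$, their coefficients are uniformly distributed in intervals of length at least $\eps/C$. Write $Q_\alpha(x,x')=c_0Q_{\psi_\alpha}(u_x,u_{x'})$.

\begin{lem}\label{see}
One can fix $l_0$ so that every subspace $K\subset\Ran\Pi$ of dimension $m\ge1$ contains a unit vector $x$ with $|Q_\alpha(x,x)|\ge m/(CN)$ for some $\alpha$.
\end{lem}

\begin{proof}
Cover $\{1\le s\le2\}$ by $O(N)$ balls of radius $h/8$, centered in this set, whose doubles have bounded overlap. Let $\mathsf q_i(x)$ and $\mathsf q_i^*(x)$ be the integrals of $h^{-1}|u_x|^2$ over the $i$-th ball and over its double. By \eqref{obs} and \eqref{Pb}, $\sum_i(\mathsf q_i-c_1\mathsf q_i^*)\ge1/C$ for a small $c_1>0$. So one of the forms $\mathsf q_i-c_1\mathsf q_i^*$ has trace at least $m/(CN)$ on $K$.

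By \eqref{whit} and interior regularity, restriction of solutions from the double ball to the ball is uniformly compact. The form therefore has a bounded number of positive eigenvalues. Hence there is a unit vector $x\in K$ with
\[
\mathsf q_i(x)\ge c_1\mathsf q_i^*(x)+m/(CN).
\]
Rescale $u_x$ by the factor $h$ to a function $U$ of norm 1 in $L^2(|y|<1/4)$. Its norm on $|y|<1/8$ is at least $\sqrt{c_1}$.

We claim that $|\nabla U\cdot\nabla U-znU^2|\ge1/C$ at some point of $|y|\le1/8$. Otherwise, letting $\eps\to0$, we obtain by compactness a function $U\not\equiv0$ and a constant $n_0>0$ with
\[
\Delta U=-n_0U,\qquad\nabla U\cdot\nabla U=n_0U^2.
\]
Locally $U=e^\phi$, where $\nabla\phi\cdot\nabla\phi=n_0$ and $\Delta\phi=-2n_0$. Differentiating the first equation twice, we find that the Hessian $\mathsf H$ of $\phi$ satisfies $(\nabla\phi\cdot\nabla)\mathsf H=-\mathsf H^2$. Thus
\[
(\nabla\phi\cdot\nabla)\tr\mathsf H^l=-l\tr\mathsf H^{l+1}.
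\]
As $\tr\mathsf H$ is constant, $\tr\mathsf H^l=0$ for all $l\ge2$. Then $\mathsf H$ is nilpotent, which contradicts $\tr\mathsf H=-2n_0$.

The function $\nabla U\cdot\nabla U-znU^2$ has bounded gradient on $|y|\le3/16$. For large $l_0$, a bump near the point just found therefore satisfies $|Q_\alpha(x,x)|\ge\mathsf q_i^*(x)/C$.
\end{proof}

\subsection{The iteration}

\begin{lem}\label{step}
Let $1\le m\le\delta_0N$, $\delta=m/N$ and $0<\lambda\le\eps$. There is an integer $m'$, depending only on $m$ and $N$, such that $m\delta^{1/4}/C\le m'\le m$ and
\[
\mathbb P\big(s_{m+1}\ge\lambda\ \text{ and }\ s_{m-m'+1}<\lambda\delta^{60}\big)\le\delta^{6m'}.
\]
\end{lem}

\begin{proof}
Put
\[
b=\lceil\delta^{-1/4}\rceil,\qquad l=\Big\lceil\frac m{4(b+1)}\Big\rceil,\qquad m'=\lceil l/2\rceil,\qquad\lambda'=\lambda\delta^{30}.
\]
We condition on all coefficients except those of the $\psi_\alpha$, and divide the range of the latter into boxes with sides between $\lambda'/2$ and $\lambda'$. It suffices to bound the conditional probability in a box containing a point where $s_{m+1}\ge\lambda$.

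Let $M_*$ be the matrix at the lowest corner of the box, and let the forms $Q_\alpha$ be taken there too. Then $s_{m+1}(M_*)\ge\lambda/2$. By \eqref{var}, in the box
\[
M=M_*+\lambda'\sum_\alpha g_\alpha Q_\alpha+O(\lambda'^2),
\]
where the $g_\alpha$ are independent and uniform in subintervals of $[0,1]$ of length at least $1/2$. The sum has bounded norm. If $s_{m-m'+1}(M_*)\ge C\lambda'$ with $C$ large, there is nothing to prove. So assume the contrary.

By Takagi's theorem, the symmetric form $M_*$ is diagonal in an orthonormal basis, with entries $s_i(M_*)$. Let $K_0$ be the span of the first $m$ basis vectors and $K$ the span of the first $m-m'+1$. Then $\dim K\ge m/2$, and $M_*=O(\lambda')$ on $K$.

Consider restriction of solutions from $L^2$ of the ball of radius $h/4$ around the center of $\psi_\alpha$ to $H^1$ of its support. By interior regularity, its singular values decay faster than any power, uniformly. Projecting both arguments of $Q_\alpha$ onto the first $b$ singular vectors gives a symmetric form $Q_\alpha'$ of rank at most $b$. The balls have bounded overlap. Hence, if $\delta_0$ is small,
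\[
\Big\|\sum_\alpha g_\alpha(Q_\alpha-Q'_\alpha)\Big\|\le\delta^{30}\quad\text{whenever all }|g_\alpha|\le1.
\]

We now apply Lemma \ref{see} $l$ times. After choosing $x_i$ and $\alpha_i$, we pass to the subspace of vectors that are orthogonal to $x_i$ and lie in the kernel of $Q'_{\alpha_i}$. At each application the dimension is at least $m/4$. We obtain orthonormal $x_1,\dots,x_l\in K$ and indices $\alpha_i$, necessarily distinct, with
\[
|Q'_{\alpha_i}(x_i,x_i)|\ge\delta/C,\qquad Q'_{\alpha_i}(x_{i'},\cdot)=0\quad\text{for }i'>i.
\]
Let $Y$ be the matrix of $M_*/\lambda'+\sum g_\alpha Q_\alpha'$ on these vectors, so that $\|Y\|\le C$. The variable $g_{\alpha_1}$ occurs only in the entry $Y_{11}$. Once the first row and column are deleted, $g_{\alpha_2}$ occurs only in $Y_{22}$, and so on. Integrating successively, and using $\mathbb E|cg+c'|^{-1/2}\le C|c|^{-1/2}$, we get
\[
\mathbb E|\det Y|^{-1/2}\le(C\delta^{-1/2})^l.
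\]
Outside an event of probability $\delta^{6l}$ we thus have $|\det Y|\ge\delta^{14l}$. In that case at least $m'$ singular values of $Y$ exceed $\delta^{28}/C$.

The block of $M$ on $K_0^\perp$ has an inverse of norm at most $4/\lambda$, and the off-diagonal blocks are $O(\lambda')$. Hence the Schur complement on $K_0$, restricted to the span of the $x_i$, equals $\lambda'(Y+O(\delta^{30}))$. It has at least $m'$ singular values above $\lambda'\delta^{28}/C$. The triangular factors in the Schur decomposition are close to the identity. Therefore $s_{m-m'+1}\ge\lambda'\delta^{28}/C\ge\lambda\delta^{60}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Start from $(m,\lambda)=(m_0,\eps)$, and replace $(m,\lambda)$ by $(m-m',\lambda\delta^{60})$ until $m=0$. The steps with $m\le N^{1/2}$ fail with total probability at most $N^{1/2}N^{-3}$. For the other steps $m'\ge N^{3/8}/C$, so their total probability of failure is $O(N^{-\infty})$.

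There are at most $C2^{i/4}$ steps with $2^{-i-1}<\delta\le2^{-i}$, and each lowers $\log\lambda$ by at most $Ci$. If no step fails, then
\[
\log s_m\ge\log\eps-C(N/m)^{1/2}\quad\text{for all }m\le m_0.
\]
It remains to sum over $m$.
\end{proof}

\section{Counting the eigenvalues}

The functions
\[
\Psi_r(\zeta)=(2\pi h)^{d-1}\log|\det M(\zeta)|
\]
are subharmonic and uniformly bounded above. By Mirsky's inequality,
\begin{equation}\label{mir}
\sum_i|s_i(M)-s_i(M_0)|^2\le\|M-M_0\|^2_{\rm HS}.
\end{equation}
Since $\eps\to0$, Propositions \ref{sv} and \ref{hs}, applied to truncations of the logarithm, give
\begin{equation}\label{upper}
\limsup_{r\to\infty}\Psi_r(\zeta)\le\Psi(\zeta)\quad\text{for all $\zeta$ and $\omega$.}
\end{equation}

We shall use the following compactness theorem \cite[Theorem 4.1.9]{H}. Consider a sequence of subharmonic functions on a connected open set which is uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then it has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. That function dominates the pointwise upper limit of the subsequence and equals it almost everywhere.

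\begin{proof}[Proof of Theorem \ref{main}]
We first choose $\eps_j^*$. Enumerate the pairs $(\cD,\zeta)$ consisting of a rational rectangle and a rational interior point. Let $\vartheta=\vartheta_i=2^{-i\gamma/4}$. By Propositions \ref{sv} and \ref{hs}, there are numbers $h_i\downarrow0$ such that the following holds for $h<h_i$, and for those of the first $i$ pairs for which $2^{-i}$ is small enough:
\begin{gather*}
\|M-M_0\|_{\rm HS}^2\le C\vartheta^4N\quad\text{whenever }\eps\le2^{-i},\\
(2\pi h)^{d-1}\#\{l:s_l(M_0)<2\vartheta\}\le\tau\big(1_{[0,3\vartheta]}(|M_\infty|)\big)+\vartheta,\\
(2\pi h)^{d-1}\sum_l\log\max(s_l(M_0),\vartheta)\ge\Psi(\zeta)-\vartheta.
\end{gather*}
For large $j$ put $\eps_j^*=1/j+2^{-i}$, where $i$ is the largest index with $2^{-j}<h_i$.

Fix an admissible sequence as in the theorem, and fix a pair $(\cD,\zeta)$. For small $h$, let $i$ be defined by $2^{-i-1}<\eps\le2^{-i}$. Then $h<h_i$ and $\eps\le2\eps_J$, and $i\to\infty$ as $h\to0$. By \eqref{mir}, for every $\omega$ we have $s_{m_0+1}(M)\ge\vartheta\ge\eps$, where
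\[
m_0=\Big\lceil CN\Big(\tau\big(1_{[0,3\vartheta]}(|M_\infty|)\big)+\vartheta\Big)\Big\rceil,
\]
and also
\[
(2\pi h)^{d-1}\sum_l\log\max(s_l(M),\vartheta)\ge\Psi(\zeta)-C\vartheta.
\]
By Proposition \ref{fk}, $\log|M_\infty|$ is integrable. Since $\log\vartheta$ and $\log\eps$ are comparable, it follows that $m_0|\log\eps|=o(N)$. Proposition \ref{small} now gives
\[
\Psi_r(\zeta)\ge\Psi(\zeta)-o(1)
\]
with probability at least $1-Cr^{-2}$, where the $o(1)$ is deterministic.

Let $r$ run through the integers. By the Borel--Cantelli lemma and \eqref{upper}, almost surely $\Psi_r(\zeta)\to\Psi(\zeta)$ for all our pairs. Any subharmonic $L^1_{\rm loc}$ limit of the $\Psi_r$ is then at most $\Psi$, and at least $\Psi$ on a dense set. As it is upper semicontinuous and $\Psi$ is continuous, it equals $\Psi$. Thus $\Psi_r\to\Psi$ in $L^1_{\rm loc}$.

Taking Laplacians and using Propositions \ref{zeros} and \ref{fk}, we obtain
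\[
(2\pi h)^{d-1}\sum_k\delta_{k-r}=\frac1{2\pi}\Delta\Psi_r\longrightarrow\frac1{4\pi}\,dx\otimes\cP''
\]
as positive measures in the interior of each $\cD$. This is the assertion for integer $r$. The convergence is uniform over the translates of $\chi$ by $[0,1]$, and the limit is translation invariant, so the assertion holds for real $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\Lambda_j$ be $h$ times the Dirichlet-to-Neumann map of $\Delta+k^2n_j$. We use \cite[Theorem 1.2]{V} in the following form. For each small $\delta>0$ there is $y_\delta$ such that, for $\zeta$ in a compact subset of $\{\Im\zeta\ge y_\delta\}$ and small $h$,
\[
\big\|\Lambda_j-\operatorname{Op}_h\big((|\xi|^2-zn_j)^{1/2}(1-\chi_{j,\delta})+hb\big)\big\|_{L^2\to H^1}\le C\delta.
\]
Here $C$ is independent of $\delta$, the symbol $b\in S^0$ is independent of $j$, and $\chi_{j,\delta}$ is a cutoff to an $O(\delta^2)$ neighborhood of $|\xi|^2=n_j$.

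The difference of the two symbols is of order $-1$, and is bounded below by $\langle\xi\rangle^{-1}/C$ uniformly in small $\delta$. Fixing $\delta$, we find $y_*$ such that $\Lambda_1-\Lambda_2:L^2\to H^1$ has a uniformly bounded inverse when $\Im\zeta\ge y_*$. By \cite[Theorem 2.1]{V}, we may also assume that there are no eigenvalues with $\Re k>1$ and $\Im k\ge y_*$.

Given $x\in\Ran\Pi$, solve $(\Lambda_1-\Lambda_2)\varphi=(\Lambda_2-iL^{-2})x$ and put $f=(\Lambda_1-iL^{-2})\varphi$. Since $\cN_j=(\Lambda_j-iL^{-2})^{-1}$, we have $T_0f=x$, and so $M_0(x+c_0\Pi f)=x$. Thus $M_0^{-1}$ is uniformly bounded for $\Im\zeta\ge y_*$. By Proposition \ref{sv}, $\Psi_r\to\Psi$ boundedly there. In particular $\Psi$ is harmonic there, and $\mu$ is supported in $(0,y_*]$.

Let $\lambda>0$ be large, and put
\[
\chi(x+iy)=1_{|x|<\pi\lambda/2}\,\cos(x/\lambda)\,\lambda\sinh\big((y-y_0)_+/\lambda\big)\,\chi_0(y),
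\]
where $0\le\chi_0\in C_0^\infty(\R)$ equals 1 on $[0,y_*+1]$. Choose $\cD$ so that it contains the support of $\chi$ in its interior and meets $\{y>y_*\}$. By \eqref{upper}, any $L^1_{\rm loc}$ limit $\widetilde\Psi$ of the $\Psi_r$ satisfies $\widetilde\Psi\le\Psi$, with equality for $y>y_*$. The function $\chi$ is subharmonic for $y<y_*+1$. After mollifying $\chi$, we conclude that $\int\chi\,\Delta(\widetilde\Psi-\Psi)\le0$. Hence
\[
\limsup_{r\to\infty}r^{1-d}\sum_k\chi(k-r)\le2\lambda\int\lambda\sinh\big((y-y_0)_+/\lambda\big)\,d\mu(y).
\]
Each eigenvalue with $\Re k>1$ satisfies $\int_\R\chi(k-r)\,dr\ge2\lambda(\Im k-y_0)_+$, and there are finitely many eigenvalues in bounded sets \cite{CKP}. Integrating in $r$ and then letting $\lambda\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Genericity of the assumption on the rays}

The periodic points of $\beta_1$ form a null set when $\Omega$ is a ball, and also for generic domains \cite{PSt}. Let $\phi_i\in C_0^\infty(\Omega)$ be a sequence of real functions such that, for every ball in $\Omega$, those supported in the ball are $C^2$-dense in its real test functions. Let $c_i>0$ decrease so fast that $n_\lambda=n+\sum\lambda_ic_i\phi_i$ converges in $C^\infty(\overline\Omega)$ and exceeds 1 for all $\lambda\in[0,1]^{\mathbb N}$.

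\begin{prop}
If the periodic points of $\beta_1$ form a null set, then $n_\lambda$ satisfies \eqref{A} for almost every $\lambda$.
\end{prop}

\begin{proof}
Fix a word $\mathsf w$ in $\beta_1^{\pm1},\beta_2^{\pm1}$. Let $\mathcal Z$ be the set of $(\rho,\lambda)$ for which $\mathsf w$ traces a cycle through $\rho$, made of transversal rays and without repeated edges. It suffices to show that $\mathcal Z$ is null. By the hypothesis, we may assume that the cycle has an edge of type 2.

If two edges of type 2 trace the same ray, they are reverses of each other. Then $\mathsf w'(\rho)=\iota\mathsf w''(\rho)$ for two subwords, where $\iota(x,\xi)=(x,-\xi)$. This happens only on a null set. Indeed, at a density point the two sides would have equal differentials, whereas one is symplectic and the other antisymplectic. We discard this set.

For each $i$, almost every point of $\mathcal Z$ is non-isolated in its section parallel to the $\lambda_i$-axis. Hence $\p_{\lambda_i}\mathsf w(\rho)=0$ for all $i$, almost everywhere on $\mathcal Z$.

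On the other hand, distinct geodesic segments meet in finitely many points. So there is an interior point which is passed exactly once by the rays of type 2 in the cycle. Take a variation of the index supported close to this point, vanishing on the ray, and with a normal gradient of fixed direction along it. It deflects this ray to first order and leaves the other factors of $\mathsf w$ unchanged. Those factors are local diffeomorphisms, so it changes $\mathsf w(\rho)$ to first order. By density, the same is true of some $\phi_i$. Hence $\mathcal Z$ is null.
\end{proof}

\end{document}
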